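\documentclass[reqno]{amsproc}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{The symplectic polar space $\W(4m+3,q)$ has no $m$-system for $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{$m$-system, symplectic polar space, egg, $k$-ovoid}

\subjclass[2020]{51A50, 51E20, 05B25}

\begin{document}

\begin{abstract}
The $m$-systems of Shult and Thas (1994) are a common generalisation of ovoids and spreads of finite polar spaces. Hamilton and Mathon (2001) proved that $\W(2n+1,q)$ can have an $m$-system only if $n\le 2m+1$, and this bound is attained whenever $q$ is even. We prove that it is never attained when $q$ is odd. This determines which finite symplectic polar spaces have a $1$-system.
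\end{abstract}

\maketitle

\section{Introduction}

Shult and Thas \cite{ShultThas} defined \emph{$m$-systems} in order to treat ovoids and spreads of finite polar spaces in one framework. The $m$-systems of symplectic spaces give rise to strongly regular graphs and two-weight codes \cite{ShultThas}, to semipartial geometries \cite{Luyckx}, and in certain cases to maximal arcs in translation planes \cite{HamiltonQuinn}. Let $\W(2n+1,q)$, $n\ge1$, be the polar space of a symplectic polarity $\perp$ of $\PG(2n+1,q)$. An \emph{$m$-system} of $\W(2n+1,q)$ is a set of $q^{n+1}+1$ totally isotropic subspaces of projective dimension $m$ such that a generator containing one member is disjoint from all the others. Since $X^\perp$ is the union of the generators on a totally isotropic subspace $X$, the condition says that $X^\perp$ and $Y$ are disjoint for any two distinct members $X$ and $Y$. The $0$-systems are the ovoids and the $n$-systems are the spreads.

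The basic problem on $m$-systems is to decide for which $m$, $n$ and $q$ they exist. Spreads of $\W(2n+1,q)$ always exist, and field reduction supplies the following examples (see \cite{ShultThas,HamiltonQuinn}):
\begin{itemize}
\item[(a)] for every $q$, the Hermitian curve of $\PG(2,q^2)$ gives a $1$-system of $\W(5,q)$;
\item[(b)] for $q$ even, an ovoid of $\W(3,q^{m+1})$ gives an $m$-system of $\W(4m+3,q)$.
\end{itemize}
In the other direction, Thas \cite{Thas72,Thas81} showed that $\W(2n+1,q)$ has an ovoid precisely when $n=1$ and $q$ is even. Hamilton and Mathon \cite{HamiltonMathon} extended the restriction on the dimension to all $m$: if $\W(2n+1,q)$ has an $m$-system, then
\[
n\le 2m+1.
\]
By (b), their bound is sharp for even $q$. It leaves open whether the restriction on the characteristic also extends, that is, whether $\W(4m+3,q)$ can have an $m$-system for odd $q$. To our knowledge this has not been decided for any $m\ge1$, the first case being that of $1$-systems of $\W(7,q)$.

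The parameters of the associated graphs and codes cannot answer the question. Indeed, the elliptic quadric $\Q^-(4m+3,q)$ has an $m$-system for every $q$, obtained from $\Q^-(3,q^{m+1})$ by field reduction, and it has the same size and the same intersection numbers with hyperplanes as a symplectic one would have \cite{ShultThas}. Luyckx and Thas \cite{LuyckxThasOdd,LuyckxThasEven} proved that this is the only $1$-system of $\Q^-(7,q)$, and Bamberg and Penttila \cite{BambergPenttila} classified the $m$-systems that admit an insoluble transitive group.

We answer the question for all $m$ and all odd $q$, with no assumption on symmetry.

\begin{theorem}\label{main}
If $q$ is odd and $\W(2n+1,q)$ has an $m$-system, then $n\le 2m$. Hence $\W(4m+3,q)$ has an $m$-system if and only if $q$ is even.
\end{theorem}

Together with the examples above and the bound of Hamilton and Mathon, this finishes the existence problem for $m=1$.

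\begin{corollary}
The polar space $\W(2n+1,q)$ has a $1$-system if and only if $n\in\{1,2\}$, or $n=3$ and $q$ is even.
\end{corollary}

Theorem \ref{main} also has a consequence for \emph{eggs}, the objects that describe translation generalised quadrangles (see \cite[Chapter 8]{PayneThas} and \cite{HirschfeldThas}). An egg of $\PG(4d-1,q)$ consists of $q^{2d}+1$ subspaces of dimension $d-1$, any three independent, each lying in a \emph{tangent space} of dimension $3d-1$ that misses the others. If a symplectic polarity maps every element to its tangent space, then the egg is a $(d-1)$-system of $\W(4d-1,q)$. So for odd $q$, no egg has such a polarity.

The main step of the proof applies more widely. A \emph{$k$-ovoid} is a set of points that meets every generator in exactly $k$ points (see \cite{BKLP,FengWangXiang}), and a line is \emph{hyperbolic} if it is not totally isotropic.

\begin{theorem}\label{kovoid}
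Let $\cO$ be a $k$-ovoid of $\W(2n+1,q)$, $q$ odd. Then every point of $\cO$ lies on a hyperbolic line that contains at least three points of $\cO$.
\end{theorem}

\section{Setup and proof of the main result}

Put $r:=n+1$, and let $V$ be a vector space of dimension $2r$ over $\F_q$ with a nondegenerate alternating form $\beta$. In this section, dimensions are vector space dimensions, and $q$ may be even unless stated otherwise. Let $p$ be the characteristic of $\F_q$, let $\zeta:=e^{2\pi i/p}$, and let $\psi$ be a nontrivial additive character of $\F_q$. The values of $\psi$ lie in $\Z[\zeta]$. We write $\one_S$ for the characteristic function of $S\subseteq V$, and $\delta:=\one_{\{0\}}$. For complex functions $g,h$ on $V$, define
\[
\langle g,h\rangle:=\sum_{v\in V}g(v)\overline{h(v)},\qquad
(g*h)(v):=\sum_{a+b=v}g(a)h(b),\qquad
\widehat g(v):=q^{-r}\sum_{u\in V}g(u)\psi(\beta(u,v)).
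\]
We begin with the standard properties of this Fourier transform.

\begin{lemma}\label{fourier}
The map $g\mapsto\widehat g$ is a self-adjoint involution, and hence is unitary. Moreover, $\widehat{g*h}=q^r\,\widehat g\,\widehat h$, and $\widehat{\one_X}=q^{-r}|X|\,\one_{X^\perp}$ for every subspace $X$ of $V$. In particular, $\widehat\delta$ is the constant function $q^{-r}$.
\end{lemma}

\begin{proof}
The character $u\mapsto\psi(\beta(u,v))$ of $X$ is trivial exactly when $v\in X^\perp$, which gives the formula for $\widehat{\one_X}$. The transform is self-adjoint because $\overline{\psi(\beta(u,v))}=\psi(\beta(v,u))$. Applying it twice to $g$ and evaluating at $w$ gives
\[
q^{-2r}\sum_{u\in V}g(u)\sum_{v\in V}\psi(\beta(u-w,v))=g(w).
\]
The formula for $\widehat{g*h}$ follows from $\psi(\beta(a+b,v))=\psi(\beta(a,v))\psi(\beta(b,v))$.
\end{proof}

By a \emph{cone} we mean a subset of $V\setminus\{0\}$ that is closed under multiplication by $\F_q^*$. We will be concerned with cones $\Omega$ for which there is an integer $M$ such that
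\begin{equation}\label{star}
\widehat f=-f,\qquad\text{where } f:=\one_\Omega-M\delta.
\end{equation}
The next proposition restates the known hyperplane intersection numbers of $m$-systems \cite{ShultThas} and of $k$-ovoids \cite{BKLP}. We include a proof so that the paper is self-contained.

\begin{proposition}\label{eigen}
Condition \eqref{star} holds in each of the following cases.
\begin{itemize}
\item[(i)] $\Omega$ is the set of nonzero vectors in the members of an $m$-system, and $M=q^{m+1}-1$.
\item[(ii)] $\Omega$ is the set of nonzero vectors in the points of a $k$-ovoid, and $M=k(q-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $R:=q^r$, $D:=q^{m+1}$ and $N:=R+1$. Let $X_1,\dots,X_N$ be the members of the $m$-system, and let $g:=\sum_i\one_{X_i}$. Distinct members meet trivially, so $f=g-(R+D)\delta$. Now $|X_i^\perp\cap X_j|$ equals $D$ if $i=j$ and equals $1$ otherwise. Hence Lemma \ref{fourier} gives
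\[
\langle\widehat g,g\rangle=\frac{ND(R+D)}{R},\qquad
\langle\widehat g,\delta\rangle=\langle\widehat\delta,g\rangle=\frac{ND}{R},\qquad
\langle\widehat\delta,\delta\rangle=\frac1R,
\]
and therefore
\[
\langle\widehat f,f\rangle=\frac{R+D}{R}\,\bigl(ND-2ND+R+D\bigr)=-(R+D)(D-1).
\]
On the other hand,
\[
\langle f,f\rangle=N(D-1)+(D-1)^2=(R+D)(D-1).
\]
As the transform is unitary, $\langle f+\widehat f,f+\widehat f\rangle=2\langle f,f\rangle+2\langle\widehat f,f\rangle=0$, and so $\widehat f=-f$.

(ii) Let $\cO$ be the $k$-ovoid. A totally isotropic subspace of dimension $j$ lies in $\prod_{i=1}^{r-j}(q^i+1)$ generators. Count the incident pairs consisting of a point of $\cO$ and a generator, first over all generators and then over the generators on a given point $P$. This gives $|\cO|=k(q^r+1)$ and
\[
|P^\perp\cap\cO|=\begin{cases}k(q^{r-1}+1)-q^{r-1}&\text{if }P\in\cO,\\ k(q^{r-1}+1)&\text{if }P\notin\cO.\end{cases}
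\]
Let $v$ span $P$. The nonzero vectors $u$ of a point contribute $q-1$ to $\sum_u\psi(\beta(u,v))$ if the point lies in $P^\perp$, and $-1$ otherwise. Thus
\[
q^r\widehat f(v)=q\,|P^\perp\cap\cO|-|\cO|-M=-q^r\one_\Omega(v).
\]
Finally, $q^r\widehat f(0)=(q-1)|\cO|-M=q^rM=-q^rf(0)$.
\end{proof}

For a cone $\Omega$, a nonzero vector $v$, and $t\in\F_q$, let
\[
N_t(v):=\bigl|\{(a,b)\in\Omega\times\Omega : a+b=v,\ \beta(a,b)=t\}\bigr|.
\]
The sum of these numbers over $t$ is a parameter of the strongly regular graph defined by $\Omega$, and so it is determined by \eqref{star}.

\begin{proposition}\label{total}
Let $\Omega$ be a cone satisfying \eqref{star}, and let $v\in\Omega$. Then $\sum_{t\in\F_q}N_t(v)=M^2+3M-q^r$.
\end{proposition}

\begin{proof}
The pointwise square of $f$ is $f+(M^2+M)\delta$. By Lemma \ref{fourier} and \eqref{star},
\[
\widehat{f*f}=q^rf^2=q^rf+q^r(M^2+M)\delta.
\]
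Transforming again, we obtain $f*f=-q^rf+M^2+M$. Now evaluate at $v$, where $f(v)=1$ and $(f*f)(v)=\sum_tN_t(v)-2M$.
\end{proof}

For odd $q$ we can also determine the parity of each separate term. This is the new ingredient.

\begin{theorem}\label{parity}
Let $q$ be odd and let $\Omega$ be a cone satisfying \eqref{star}. Then, for every nonzero $v\in V$ and every $t\in\F_q$, the number $N_t(v)$ is odd if and only if $v\in\Omega$.
\end{theorem}

\begin{proof}
We first show that, for all $v\in V$,
\begin{equation}\label{twisted}
K(v):=\sum_{a+b=v}f(a)f(b)\psi(\beta(a,b))\ \in\ 2\Z[\zeta].
\end{equation}
Choose a symplectic basis, so that $V=U\times U$ with $U=\F_q^r$ and
\[
\beta((x,s),(x',s'))=x\cdot s'-x'\cdot s.
\]
For $x,y\in U$, define the following elements of $\Z[\zeta]$:
\[
\varphi(x,y):=\sum_{s\in U}f(x,s)\psi(s\cdot y),\qquad F(x,y):=\varphi(x-y,x+y).
\]
Replacing $f$ by $-\widehat f$ in the definition of $\varphi$ gives
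\[
\varphi(x,y)=-q^{-r}\sum_{x',s'\in U}f(x',s')\psi(-x\cdot s')\sum_{s\in U}\psi(s\cdot(x'+y))=-\varphi(-y,-x),
\]
since the inner sum is $q^r$ for $x'=-y$ and is $0$ otherwise. Hence
\[
F(x,y)=-\varphi(-x-y,-x+y)=-F(-x,y).
\]
As $\Omega$ is a cone, we have $f(-u)=f(u)$ for all $u\in V$. Therefore $\varphi(-x,-y)=\varphi(x,y)$ and $F(-x,-y)=F(x,y)$. So $F$ is an odd function of each of its two variables:
\begin{equation}\label{odd}
F(-x,y)=F(x,-y)=-F(x,y).
\end{equation}

Now square the matrix $F$, that is, put
\[
G(x,z):=\sum_{y\in U}F(x,y)F(y,z).
\]
By \eqref{odd}, the term with $y=0$ is zero, and the terms indexed by $y$ and $-y$ are equal. Since $q$ is odd, $y\ne-y$ whenever $y\ne0$. Thus $G(x,z)\in2\Z[\zeta]$ for all $x,z\in U$.

We next express $G$ in terms of $K$. By definition,
\[
G(x,z)=\sum_{y,s,s'\in U}f(x-y,s)\,f(y-z,s')\,\psi\bigl(s\cdot(x+y)+s'\cdot(y+z)\bigr).
\]
Write $a:=(y-z,s')$, $b:=(x-y,s)$ and $w:=s+s'$. Then $a+b=(x-z,w)$ and $\beta(a,b)=(y-z)\cdot s-(x-y)\cdot s'$, so that
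\[
s\cdot(x+y)+s'\cdot(y+z)=w\cdot(x+z)+\beta(a,b).
\]
As $y,s,s'$ vary, $(a,b)$ runs exactly once through the pairs of vectors whose sum has first component $x-z$. It follows that
\[
G(x,z)=\sum_{w\in U}K(x-z,w)\,\psi(w\cdot(x+z)).
\]
Since $q$ is odd, we may prescribe $x-z$ and $x+z$ independently. Orthogonality of characters then gives, for all $u,w\in U$,
\[
q^rK(u,w)=\sum_{y\in U}G\Bigl(\frac{y+u}{2},\frac{y-u}{2}\Bigr)\psi(-w\cdot y)\ \in\ 2\Z[\zeta].
\]
Here $K(u,w)\in\Z[\zeta]$ and $q^r-1$ is even, so \eqref{twisted} follows.

Now fix $v\ne0$. The terms of $K(v)$ with $a=0$ or $b=0$ add up to $-2Mf(v)$, so \eqref{twisted} shows that $\sum_tN_t(v)\psi(t)\in2\Z[\zeta]$. Since $f$ is invariant under multiplication by nonzero scalars, $\widehat f$ does not change when $\psi$ is replaced by $t\mapsto\psi(ct)$ with $c\in\F_q^*$. The argument therefore applies to each of these characters, and we have
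\[
S_c:=\sum_{t\in\F_q}N_t(v)\psi(ct)\ \in\ 2\Z[\zeta]\qquad\text{for all }c\in\F_q^*.
\]
Consequently, for every $t\in\F_q$,
\[
q\bigl(N_t(v)-N_0(v)\bigr)=\sum_{c\in\F_q^*}\bigl(\psi(-ct)-1\bigr)S_c\ \in\ 2\Z[\zeta]\cap\Z=2\Z,
\]
and so $N_t(v)\equiv N_0(v)\pmod 2$. Finally, $(a,b)\mapsto(b,a)$ is an involution on the pairs counted by $N_0(v)$. Its only possible fixed point is $(v/2,v/2)$, and this pair is counted if and only if $v\in\Omega$. Hence $N_0(v)$ is odd exactly when $v\in\Omega$.
\end{proof}

Both theorems of the introduction now follow quickly.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $q$ is odd and that $\W(2n+1,q)$ has an $m$-system. Let $\Omega$ be the set of nonzero vectors in its members, and put $D:=q^{m+1}$. By Proposition \ref{eigen}(i), condition \eqref{star} holds with $M=D-1$. Take a member $X$ and a nonzero vector $v\in X$. By Proposition \ref{total},
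\[
\sum_{t\in\F_q}N_t(v)=(D-2)+(D^2-q^{n+1}).
\]
Since $X$ is totally isotropic, the $D-2$ pairs $(a,v-a)$ with $a\in X\setminus\{0,v\}$ are all counted by $N_0(v)$. Therefore
\begin{equation}\label{bound}
\sum_{t\ne0}N_t(v)\le q^{2m+2}-q^{n+1}.
\end{equation}
By Theorem \ref{parity}, every term on the left is odd, and hence positive. So $n+1<2m+2$, that is, $n\le2m$.

In particular, $\W(4m+3,q)$ has no $m$-system for odd $q$. For even $q$, take an ovoid of $\W(3,q^{m+1})$ and compose the alternating form with the trace from $\F_{q^{m+1}}$ to $\F_q$. An $\F_{q^{m+1}}$-subspace has the same perpendicular space for both forms. Hence the $q^{2m+2}+1$ points of the ovoid become an $m$-system of $\W(4m+3,q)$, which is example (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{kovoid}]
Let $\Omega$ be the set of nonzero vectors in the points of $\cO$, and let $v\in\Omega$. By Proposition \ref{eigen}(ii) and Theorem \ref{parity}, there are $a,b\in\Omega$ with $a+b=v$ and $\beta(a,b)=1$. Then $a$, $b$ and $v$ span three distinct points of $\cO$ on a hyperbolic line.
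\end{proof}

\section{Some remarks on the proof}

Inequality \eqref{bound} holds for every $q$, and the non-negativity of its right-hand side is the bound of Hamilton and Mathon \cite{HamiltonMathon}. Theorem \ref{parity} makes that bound strict in odd characteristic. The argument excludes nothing when $n\le2m$, and example (a) shows that $n=2m$ occurs for $m=1$. We do not know whether $n=2m$ can occur for larger $m$.

For $m=0$ there is a classical geometric proof. An ovoid $\cO$ of $\W(3,q)$ is an ovoid of $\PG(3,q)$, and for a point $P\notin\cO$, the plane $P^\perp$ meets $\cO$ in an oval whose tangents all pass through $P$. An oval with concurrent tangents exists only for even $q$. For an $m$-system of $\W(4m+3,q)$ and a point $P$ on none of its members, the hyperplane $P^\perp$ still contains $q^{m+1}+1$ members. To imitate the classical proof, one would want them to span only a $(3m+2)$-space. However, this holds for all such $P$ only if the corresponding egg comes from $\PG(3,q^{m+1})$ by field reduction, and for odd $q$ there are eggs that do not arise in this way (see \cite[Section 8]{HirschfeldThas}). Our proof avoids the difficulty by finding the parity obstruction in the whole space and not in a section.

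The computation in Theorem \ref{parity} uses standard constructions from the theory of the Heisenberg group. The function $K$ is the \emph{twisted convolution} of $f$ with itself, and $F$ is the matrix of the \emph{Weyl transform} of $f$, which turns twisted convolution into matrix multiplication (see \cite[Chapter 1]{Folland} for the real case and \cite{Gerardin} for finite fields). The functions on $U$ carry the Weil representation of the symplectic group, whose two constituents consist of the even and the odd functions. Equation \eqref{odd} says that $F$ annihilates the even functions and that its image consists of odd functions. Modulo $2$ an odd function is also even, and this is the reason that $F^2$ vanishes modulo $2$. The relation between the two Weil modules in characteristic $2$ is well known. For their role in the binary codes and permutation modules of symplectic spaces of odd order, see Bagchi, Brouwer and Wilbrink \cite{BBW} and Lataille, Sin and Tiep \cite{LST}.

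\section*{Declaration of generative AI use}

The arguments and the text of this paper were produced by an AI model. No proof relies on a computer calculation.

\end{document}
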